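\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\title[Jump inequalities without localization]
{Weak type (1,1) jump inequalities\\ in a Gaussian setting, without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Casarino, Ciatti and Sj\"ogren: for a
general Ornstein--Uhlenbeck semigroup $(\cH_t)_{t>0}$ in $\R^n$, the jump
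quasi-seminorm of order $2$ is of weak type $(1,1)$ with respect to the
invariant measure. The proof compares the bounded function
$\cH_tf/(1+\cH_tf)$ with the same function of a martingale, at all points and
all times at once. The only inequalities quoted are the Gaussian Poincar\'e
inequality and Doob's upcrossing inequality. The weak type $(1,1)$ of the
maximal operator is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper concerns the jumps of the semigroup $(\cH_t)_{t>0}$ whose generator
is the Ornstein--Uhlenbeck operator
\[
\cL f(x)=\frac12\tr\big(Q\nabla^2f\big)(x)+\langle Bx,\nabla f(x)\rangle,
\qquad x\in\R^n .
\]
The real $n\times n$ matrices $Q$ and $B$ are subject to the usual conditions:
$Q$ is symmetric and positive definite, and the spectrum of $B$ lies in the open
left half-plane. The semigroup has an invariant Gaussian probability measure
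$\gamma_\infty$, described in Section~\ref{s:setting}, and it need not be
symmetric in $L^2(\gamma_\infty)$.

Given a function $\varphi$ on $\R_+=(0,\infty)$ and $\lambda>0$, let
$N_\lambda(\varphi)=N_\lambda(\varphi(t):t>0)$ be the supremum of the integers
$N\ge0$ for which one can find
\begin{equation}\label{def:jump}
0<s_1<t_1\le s_2<t_2\le\dots\le s_N<t_N
\quad\text{with}\quad |\varphi(t_i)-\varphi(s_i)|>\lambda\ \text{ for all } i .
\end{equation}
The weak jump quasi-seminorm of order $2$ is
\[
J_2^{1,\infty}(\cH_tf:t>0)=\sup_{\lambda>0}
\Big\|\lambda\,N_\lambda\big(\cH_tf(\cdot):t>0\big)^{1/2}
\Big\|_{L^{1,\infty}(\gamma_\infty)} .
\]
In \cite{CCS9,CCS10} only adjacent jumps, with $t_i=s_{i+1}$, are counted. That
count is no larger than ours, so our estimates apply to it as well.

The weak type $(1,1)$ of the maximal operator $\sup_t|\cH_tf|$ was proved for
the standard semigroup by Muckenhoupt \cite{Mu} when $n=1$ and by Sj\"ogren
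\cite{Sj} for all $n$. The case of general $Q$ and $B$ is due to Casarino,
Ciatti and Sj\"ogren \cite{CCS2}. In \cite{CCS8} these authors showed that the
variation operator of order $\varrho$ is of weak type $(1,1)$ for $\varrho>2$
but not for $\varrho=2$. They then found the following substitute at the
endpoint \cite[Theorem~1.2]{CCS9}, and it is this result that we reprove.

\begin{theorem}\label{thm}
There is a constant $C=C(n,Q,B)$ such that
\[
J_2^{1,\infty}(\cH_tf:t>0)\le C\,\|f\|_{L^1(\gamma_\infty)},
\qquad f\in L^1(\gamma_\infty).
\]
\end{theorem}

The proof in \cite{CCS9} separates large from small times, and a local from a
global region in space. Large times and the global region are covered by the
variational estimates of \cite{CCS8}. These depend in turn on a weak type
maximal estimate and on a bound for the number of zeros of the time derivative
of the Mehler kernel, both from \cite{CCS5}. In the local region, a partition of
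unity and three successive changes of the kernel lead to a convolution operator,
to which a jump inequality of Liu \cite{Liu} is applied. The sequel \cite{CCS10}
treats $L^p$ jump inequalities and oscillation by a similar decomposition.

Our argument uses none of these results and does not decompose the operator. For
$f\ge0$ we consider
\[
v_t=\frac{\cH_tf}{1+\cH_tf},
\]
and prove the strong estimate
$\lambda^2\int N_\lambda(v_t:t>0)\,d\gamma_\infty\lesssim
\|f\|_{L^1(\gamma_\infty)}$. The theorem then follows from Chebyshev's
inequality. Since $v_t$ is bounded, it suffices to count its downward jumps, and
so only a lower bound for $\partial_tv_t$ is needed. Such a bound comes from the
concavity of $r/(1+r)$. If $(X_r)_{r\in\R}$ is the stationary
Ornstein--Uhlenbeck process, the downward jumps of $v_t(X_0)$ can be compared
with those of $v_t(X_{-t})$, which is a function of a martingale. The errors in
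this comparison are measured with the weight $t^{-1}+|X_0|^2$, and they are
controlled by the total increase of $\int v_t\,d\gamma_\infty$. A Gaussian Hardy
inequality handles the term $|X_0|^2$ in the weight. It takes the place of the
earlier analysis of the global region and of large times.

Several of the ingredients are borrowed. Jump inequalities for martingales go
back to Doob, L\'epingle \cite{Lepingle} and Bourgain \cite{Bourgain}, and
comparison with a martingale up to a quadratic error is the method of
\cite{JKRW,JSW}. The martingale used here is that of Rota \cite{Rota}; see
\cite{MSZ} for jumps of symmetric semigroups. Energy estimates for bounded
functions of a solution are a standard device for equations with $L^1$ data
\cite{BG}. Our lower bound for $\partial_tv_t$ is modelled on the Li--Yau
inequality \cite{LY}, and it exploits the same positivity as the
semi-log-convexity of $\cH_tf$ used in \cite{EL,Lehec}. We have not found this
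combination of ideas in the literature.

The paper is arranged as follows. Section~\ref{s:cross} contains two lemmas on
functions of one variable. In Section~\ref{s:setting} we normalize the semigroup
and estimate the increments of the process, and Section~\ref{s:second} gives a
formula for the second-order part of $\cL\cH_t$. Theorem~\ref{thm} is reduced to
the estimate for $v_t$ in Section~\ref{s:reduction}, and that estimate is proved
in Sections~\ref{s:integral} and~\ref{s:martingale}.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$, $Q$ and $B$.
The norm of $L^p(\gamma_\infty)$ is $\|\cdot\|_p$, and $a_\pm=\max(\pm a,0)$.
By $C_b^\infty$ we denote the real smooth functions on $\R^n$ which are bounded
together with each of their derivatives.

\section{Jumps and crossings}\label{s:cross}

It is immediate from \eqref{def:jump} that
\begin{equation}\label{subadd}
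N_{\lambda+\mu}(\varphi+\psi)\le N_\lambda(\varphi)+N_\mu(\psi),
\end{equation}
and that
\begin{equation}\label{lsc}
N_\lambda(\varphi)\le\liminf_{k\to\infty}N_\lambda(\varphi_k)
\qquad\text{if $\varphi_k\to\varphi$ pointwise.}
\end{equation}

Let $\varphi$ be real-valued and $I=[a,b]$ with $a<b$. A \emph{downcrossing} of
$I$ is a time interval $[s,t]$ with $\varphi(s)\ge b$ and $\varphi(t)\le a$. An
\emph{upcrossing} has $\varphi(s)\le a$ and $\varphi(t)\ge b$. We write
$D(\varphi;I)$ and $U(\varphi;I)$ for the supremum of the number of pairwise
disjoint downcrossings and upcrossings, respectively.

For $0<\eps<1$ we shall use the intervals
\begin{equation}\label{grid}
I_j=[j\eps,(j+1)\eps],\qquad j=1,2,\dots,\quad (j+1)\eps<1 .
\end{equation}
There are fewer than $1/\eps$ of them, and all sums in $j$ are taken over this
range.

\begin{lemma}\label{l:grid}
If $\varphi:\R_+\to(0,1)$ has a limit $\ell$ at infinity, then
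\[
N_{2\eps}(\varphi)\le 2\sum_jD(\varphi;I_j)+\frac{\ell}{\eps}.
\]
\end{lemma}

\begin{proof}
A jump larger than $2\eps$ is an upcrossing or a downcrossing of some $I_j$.
Hence $N_{2\eps}(\varphi)\le\sum_j\big(U(\varphi;I_j)+D(\varphi;I_j)\big)$. Two
successive upcrossings of $I_j$ are separated by a downcrossing, so
$U(\varphi;I_j)\le D(\varphi;I_j)+1$. If $j\eps>\ell$, every upcrossing is
followed by a downcrossing, and the term $1$ can be omitted. At most $\ell/\eps$
values of $j$ satisfy $j\eps\le\ell$.
\end{proof}

The next lemma transfers downcrossings from one function to another. It involves
only the negative part of the derivative.

\begin{lemma}\label{l:transfer}
Let $\varphi\in C^1(\R_+)$ and $\psi,\omega\in C(\R_+)$ be real-valued, with
$\omega>0$, and set
\begin{equation}\label{def:G}
G=\frac{(\varphi')_-^2}{\omega}+\omega\,(\varphi-\psi)^2 .
\end{equation}
If $I=[a,a+\eps]$ and $I'=[a+\eps/4,\,a+3\eps/4]$ is its middle half, then
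\[
D(\varphi;I)\le D(\psi;I')
+\frac{64}{\eps^2}\int_{\{t:\ a<\varphi(t)<a+\eps\}}G(t)\,dt .
\]
\end{lemma}

\begin{proof}
Take finitely many disjoint downcrossings of $I$ by $\varphi$. After shrinking
them, we may assume that each is an interval $[s,t]$ with $\varphi(s)=a+\eps$,
$\varphi(t)=a$ and $a<\varphi<a+\eps$ in $(s,t)$. Let
$\delta=(\int_s^tG)^{1/2}$. The number of intervals with $\delta\ge\eps/8$ is
bounded by the last term in the statement. It remains to show that $[s,t]$
contains a downcrossing of $I'$ by $\psi$ when $\delta<\eps/8$.

For every interval $J\subseteq[s,t]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_J(\varphi')_-\le\delta\,\Big(\int_J\omega\Big)^{1/2}.
\end{equation}
For $J=[s,t]$ the left-hand side is at least $\eps$, so that
$\int_s^t\omega>2$. We can therefore choose disjoint subintervals $J_1\ni s$ and
$J_2\ni t$ with $\int_{J_1}\omega=\int_{J_2}\omega=1$. Since
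$\int_{J_i}\omega\,(\varphi-\psi)^2\le\delta^2$, there are points $s'\in J_1$
and $t'\in J_2$ at which $|\varphi-\psi|\le\delta$. By \eqref{CS},
\begin{align*}
\psi(s')&\ge\varphi(s')-\delta\ge\varphi(s)-2\delta>a+3\eps/4,\\
\psi(t')&\le\varphi(t')+\delta\le\varphi(t)+2\delta<a+\eps/4 .
\end{align*}
Thus $[s',t']$ is the required downcrossing.
\end{proof}

\section{The Gaussian setting}\label{s:setting}

We first collect some standard facts. For $0<t\le\infty$, let $\gamma_t$ be the
centered Gaussian probability measure with covariance matrix
$Q_t=\int_0^te^{sB}Qe^{sB^*}ds$. The semigroup is given by
\begin{equation}\label{Kolmo}
\cH_tf(x)=\int f(e^{tB}x+y)\,d\gamma_t(y),
\end{equation}
and $\int\cH_tf\,d\gamma_\infty=\int f\,d\gamma_\infty$. As $Q_\infty-Q_t$ is
positive definite, the kernel of $\cH_t$ with respect to $\gamma_\infty$ is
bounded, locally uniformly in $x$. So $\cH_tf$ is everywhere defined and
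continuous for $f\in L^1(\gamma_\infty)$.

The substitution $x=Q_\infty^{1/2}x'$ replaces $Q$ by
$Q_\infty^{-1/2}QQ_\infty^{-1/2}$ and $B$ by $Q_\infty^{-1/2}BQ_\infty^{1/2}$,
and it does not affect Theorem~\ref{thm}. \emph{From now on we assume that
$Q_\infty$ is the identity matrix}, and we write $\gamma$ for $\gamma_\infty$,
which is the standard Gaussian measure. The following statements then hold.

\begin{enumerate}
\item Integrating the derivative of $e^{sB}Qe^{sB^*}$ over $\R_+$, one finds
that $B+B^*=-Q$. In particular, $e^{tB}$ and $e^{tB^*}$ are contractions for
$t\ge0$. Since $\nabla\cH_tg=e^{tB^*}\cH_t\nabla g$, it follows that
\begin{equation}\label{grad}
\|\nabla\cH_tg\|_2\le\|\nabla g\|_2,\qquad g\in C_b^\infty .
\end{equation}

\item Because $B+B^*=-Q$, we have
$\cL g=\langle x,B^*\nabla g\rangle-\dive(B^*\nabla g)$. An integration by parts
gives
\begin{equation}\label{ibp}
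\int h\,\cL g\,d\gamma=\int\langle B\nabla h,\nabla g\rangle\,d\gamma,
\qquad g,h\in C_b^\infty .
\end{equation}

\item If $f$ is real and bounded, $u_t(x)=\cH_tf(x)$ is smooth in
$\R_+\times\R^n$ and solves $\partial_tu_t=\cL u_t$. Its derivatives in $x$ are
bounded, locally uniformly in $t>0$. Further, $u_t(x)\to\int f\,d\gamma$ for
each $x$ as $t\to\infty$.

\item Let $W$ be a two-sided Brownian motion in $\R^n$ and
\[
X_r=\int_{-\infty}^re^{(r-s)B}Q^{1/2}\,dW_s,\qquad r\in\R .
\]
This process has continuous paths, and each $X_r$ has law $\gamma$. For $t>0$,
the vector $X_{r+t}-e^{tB}X_r$ has law $\gamma_t$ and is independent of
$\mathcal F_r=\sigma(X_s:s\le r)$. Thus, for bounded $g$,
\begin{equation}\label{markov}
\E\big[g(X_{r+t})\,\big|\,\mathcal F_r\big]=\cH_tg(X_r).
\end{equation}
\end{enumerate}

We shall quote two classical inequalities. The first is the Gaussian Poincar\'e
inequality \cite[Section~1.6]{Bogachev}: if $g\in C_b^\infty$ and
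$\int g\,d\gamma=0$, then $\|g\|_2\le\|\nabla g\|_2$. The second is Doob's
upcrossing inequality \cite[Section~1.3]{KS}: if $(M_r)_{r_0\le r\le r_1}$ is a
continuous martingale and $a<b$, then
\begin{equation}\label{doob}
(b-a)\,\E\,U(M;[a,b])\le\E\,(M_{r_1}-a)_+ .
\end{equation}

\begin{lemma}\label{l:increment}
For all $g\in C_b^\infty$ and $t>0$,
\[
\E\Big[\big(t^{-1}+|X_0|^2\big)\big(g(X_0)-g(X_{-t})\big)^2\Big]
\lesssim\|\nabla g\|_2^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{markov}, \eqref{ibp} and \eqref{grad},
\begin{align*}
\E\big(g(X_0)-g(X_{-t})\big)^2&=2\int g\,(g-\cH_tg)\,d\gamma\\
&=-2\int_0^t\!\!\int\langle B\nabla g,\nabla\cH_sg\rangle\,d\gamma\,ds
\lesssim t\,\|\nabla g\|_2^2 .
\end{align*}
This takes care of the term $t^{-1}$.

For the other term we may assume that $\int g\,d\gamma=0$. Integration by parts
gives
\[
\int|x|^2g^2\,d\gamma=\int\dive(g^2x)\,d\gamma
\le n\|g\|_2^2+\frac12\int|x|^2g^2\,d\gamma+2\|\nabla g\|_2^2 .
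\]
Together with the Poincar\'e inequality, this yields the well-known Hardy
inequality
\begin{equation}\label{hardy}
\int\big(n+|x|^2\big)\,g^2\,d\gamma\le(3n+4)\,\|\nabla g\|_2^2 .
\end{equation}
Now
$\E\big[|X_0|^2\,\big|\,\mathcal F_{-t}\big]=|e^{tB}X_{-t}|^2+\tr Q_t
\le|X_{-t}|^2+n$.
Hence both $\E\big[|X_0|^2g(X_0)^2\big]$ and $\E\big[|X_0|^2g(X_{-t})^2\big]$
are bounded by the left-hand side of \eqref{hardy}, and the lemma follows.
\end{proof}

\section{The second derivatives of the semigroup}\label{s:second}

The formula below is obtained by differentiating a Gaussian density. What
matters is that $q_s$ is nonnegative, and that its estimate holds for small and
large $s$ alike.

\begin{lemma}\label{l:hessian}
For each $s>0$ there is a function $q_s\ge0$ on $\R^n$, with
$\|q_s\|_{L^2(\gamma_s)}\lesssim1/s$, such that for all bounded $g$ and all
$x\in\R^n$
\[
\tr\big(Q\nabla^2\cH_sg\big)(x)
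=\int q_s(y)\,\big(g(e^{sB}x+y)-\cH_sg(x)\big)\,d\gamma_s(y).
\]
\end{lemma}

\begin{proof}
Let $\zeta(y)=e^{sB^*}Q_s^{-1}y$. Under $\gamma_s$, this is a centered Gaussian
vector with covariance $S=e^{sB^*}Q_s^{-1}e^{sB}$. If $p_s$ is the density of
$\gamma_s$, then $\cH_sg(x)=\int g(z)\,p_s(z-e^{sB}x)\,dz$, and two
differentiations give
\[
\nabla^2\cH_sg(x)=\int\big(\zeta(y)\zeta(y)^*-S\big)\,g(e^{sB}x+y)\,
d\gamma_s(y).
\]
Set $q_s=\langle Q\zeta,\zeta\rangle$. Since $\int q_s\,d\gamma_s=\tr(QS)$, the
formula follows on multiplying by $Q$ and taking the trace.

As $e^{rB^*}$ is a contraction for $r\ge0$, we have for $\xi\in\R^n$
\[
\langle S^{-1}\xi,\xi\rangle=\int_0^s\big|Q^{1/2}e^{-rB^*}\xi\big|^2\,dr
\gtrsim s\,|\xi|^2 .
\]
Thus $\|S\|\lesssim1/s$, and
$\int q_s^2\,d\gamma_s\lesssim\int|\zeta|^4\,d\gamma_s\lesssim s^{-2}$.
\end{proof}

\section{Reduction to a bounded function}\label{s:reduction}

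Let $\Phi(r)=r/(1+r)$ for $r\ge0$. Given a bounded function $f\ge0$ with
$\|f\|_1>0$, we write
\begin{equation}\label{def:v}
u_t=\cH_tf,\qquad v_t=\Phi(u_t).
\end{equation}
Then $0<v_t<1$, and $v_t(x)\to\Phi(\|f\|_1)$ as $t\to\infty$. The remaining
sections are devoted to the following estimate.

\begin{proposition}\label{p:main}
For all such $f$ and all $\lambda>0$,
\[
\lambda^2\int N_\lambda\big(v_t(x):t>0\big)\,d\gamma(x)\lesssim\|f\|_1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}, assuming Proposition~\ref{p:main}]
We must show that
\begin{equation}\label{goal}
\gamma\big\{x:\ \lambda^2N_\lambda(\cH_tf(x):t>0)>\alpha^2\big\}
\lesssim\frac{\|f\|_1}{\alpha},\qquad\lambda,\alpha>0 .
\end{equation}
By \eqref{subadd} we may take $f\ge0$. Approximating $f$ by $\min(f,k)$ and
using \eqref{lsc} and Fatou's lemma, we may also take $f$ bounded. Dividing $f$
and $\lambda$ by $\alpha$ makes $\alpha=1$. Finally, since $\gamma$ is a
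probability measure, we can assume that $0<\|f\|_1<1/3$.

Fix $x$. If $u_t(x)>1$ for some $t$, then $v_t(x)>1/2$ for this $t$, whereas the
limit of $v_t(x)$ at infinity is less than $1/4$. Thus
$N_{1/4}(v_t(x):t>0)\ge1$. If instead $u_t(x)\le1$ for all $t$, then
\[
N_\lambda(u_t(x):t>0)\le N_{\lambda/4}(v_t(x):t>0),
\]
because $\Phi'\ge1/4$ in $[0,1]$. The indicator function of the set in
\eqref{goal} is therefore at most
\[
N_{1/4}(v_t(x):t>0)+\lambda^2N_{\lambda/4}(v_t(x):t>0).
\]
Integrating and applying Proposition~\ref{p:main} to each term, we obtain
\eqref{goal}.
\end{proof}

\begin{remark}
The first of the two cases shows that
$\gamma\{\sup_t\cH_tf>1\}\lesssim\|f\|_1$ for bounded $f\ge0$. By homogeneity
and monotone convergence, this is the weak type $(1,1)$ of the maximal operator,
proved in \cite{Mu,Sj,CCS2}.
\end{remark}

\section{The bounded function: two integral estimates}\label{s:integral}

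In this section and the next, $f$, $u_t$ and $v_t$ are as in \eqref{def:v}. Both
estimates of this section come from the function
\[
m(t)=\int v_t\,d\gamma ,
\]
which satisfies $0\le m(t)\le\int u_t\,d\gamma=\|f\|_1$.

\begin{lemma}\label{l:energy}
One has $\displaystyle\int_0^\infty\|\nabla v_t\|_2^2\,dt\lesssim\|f\|_1$.
\end{lemma}

\begin{proof}
We use \eqref{ibp}, together with $\Phi''(r)=-2(1+r)^{-3}$ and
$\langle B\xi,\xi\rangle=-\frac12\langle Q\xi,\xi\rangle$, to get
\[
m'(t)=\int\Phi'(u_t)\,\cL u_t\,d\gamma
=\int\frac{\langle Q\nabla u_t,\nabla u_t\rangle}{(1+u_t)^3}\,d\gamma
\gtrsim\int\frac{|\nabla u_t|^2}{(1+u_t)^4}\,d\gamma=\|\nabla v_t\|_2^2 .
\]
Now integrate in $t$.
\end{proof}

\begin{lemma}\label{l:time}
One has
\[
\int_0^\infty\!\!\int
\frac{\big(\partial_tv_t(x)\big)_-^2}{t^{-1}+|x|^2}\,d\gamma(x)\,dt
\lesssim\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Fix $x$ and $t$, and let $s=t/2$, so that $u_t=\cH_su_s$. Put
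\[
a=u_t(x),\qquad b(y)=u_s(e^{sB}x+y),\qquad h(y)=\Phi(b(y))-\Phi(a).
\]
Then $h=(b-a)/\big((1+a)(1+b)\big)$, and a direct computation shows that
\begin{equation}\label{concave}
\Phi'(a)\,(b-a)=h+(1+b)\,h^2\ge h+h^2 .
\end{equation}
We use this inequality twice. First, $\int b\,d\gamma_s=a$, and so integration
of \eqref{concave} gives
\begin{equation}\label{defect}
\int h^2\,d\gamma_s\le-\int h\,d\gamma_s=v_t(x)-\cH_sv_s(x)=:d_t(x).
\end{equation}
In particular, $d_t\ge0$. Second, Lemma~\ref{l:hessian} with $g=u_s$ and the
positivity of $q_s$ imply that
\begin{align*}
\partial_tv_t(x)=\Phi'(a)\,\cL u_t(x)
&=\langle Bx,\nabla v_t(x)\rangle
+\frac12\int q_s\,\Phi'(a)\,(b-a)\,d\gamma_s\\
&\ge\langle Bx,\nabla v_t(x)\rangle+\frac12\int q_s\,h\,d\gamma_s .
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{defect},
\[
\big(\partial_tv_t(x)\big)_-\lesssim|x|\,|\nabla v_t(x)|+t^{-1}d_t(x)^{1/2},
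\]
whence
\[
\frac{\big(\partial_tv_t(x)\big)_-^2}{t^{-1}+|x|^2}
\lesssim|\nabla v_t(x)|^2+\frac{d_t(x)}{t}.
\]

The first term on the right is integrated by means of Lemma~\ref{l:energy}. For
the second, the invariance of $\gamma$ gives $\int d_t\,d\gamma=m(t)-m(t/2)$,
and for $0<\eta<T<\infty$
\[
\int_\eta^T\big(m(t)-m(t/2)\big)\,\frac{dt}{t}
=\int_{T/2}^Tm(t)\,\frac{dt}{t}-\int_{\eta/2}^{\eta}m(t)\,\frac{dt}{t}
\le\|f\|_1\log2 .
\]
Letting $\eta\to0$ and $T\to\infty$ finishes the proof.
\end{proof}

\section{The bounded function: comparison with a martingale}
\label{s:martingale}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Since $0<v_t<1$, only $\lambda<1$ need be considered. Let $\eps=\lambda/2$, let
$I_j$ be the intervals in \eqref{grid}, and let $I_j'$ be their middle halves.
We apply the lemmas of Section~\ref{s:cross} to the random functions
\[
\varphi(t)=v_t(X_0),\qquad\psi(t)=v_t(X_{-t}),\qquad
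\omega(t)=t^{-1}+|X_0|^2 ,
\]
with $G$ defined by \eqref{def:G}. The limit of $\varphi$ at infinity is at most
$\|f\|_1$, and the $I_j$ have disjoint interiors. Lemmas~\ref{l:grid}
and~\ref{l:transfer} thus give, for every path of the process,
\begin{equation}\label{pathwise}
N_\lambda(\varphi)\le2\sum_jD(\psi;I_j')
+\frac{128}{\eps^2}\int_0^\infty G(t)\,dt+\frac{\|f\|_1}{\eps}.
\end{equation}
As $X_0$ has law $\gamma$, the expectation of the left-hand side is
$\int N_\lambda(v_t(x):t>0)\,d\gamma(x)$.

We estimate the first part of $G$ by Lemma~\ref{l:time}, and the second by
Lemma~\ref{l:increment} with $g=v_t$, followed by Lemma~\ref{l:energy}. This
yields
\begin{equation}\label{EG}
\E\int_0^\infty G(t)\,dt
\lesssim\|f\|_1+\int_0^\infty\|\nabla v_t\|_2^2\,dt\lesssim\|f\|_1 .
\end{equation}

It remains to count the downcrossings of $\psi$. By \eqref{markov},
\[
M_r=u_{-r}(X_r)=\E\big[f(X_0)\,\big|\,\mathcal F_r\big],\qquad r<0,
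\]
is a positive continuous martingale with mean $\|f\|_1$, and
$\psi(t)=\Phi(M_{-t})$. A downcrossing of $I_j'$ by $\psi$ therefore corresponds
to an upcrossing of $\Phi^{-1}(I_j')$ by $M$. This interval lies in $\R_+$, and
its length is at least $\eps/2$ because $0<\Phi'\le1$. Applying \eqref{doob} on
compact subintervals of $(-\infty,0)$ and passing to the limit, we get
$\E\,D(\psi;I_j')\le2\|f\|_1/\eps$. There are fewer than $1/\eps$ values of $j$,
so
\begin{equation}\label{ED}
\E\sum_jD(\psi;I_j')\le\frac{2}{\eps^2}\,\|f\|_1 .
\end{equation}

Taking expectations in \eqref{pathwise} and inserting \eqref{EG} and \eqref{ED},
we conclude that $\E\,N_\lambda(\varphi)\lesssim\lambda^{-2}\|f\|_1$.
\end{proof}

With this, the proof of Theorem~\ref{thm} is complete.

\end{document}
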